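\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Optimal stability with partial knowledge of the domain]{Optimal stability for a Serrin-type problem\\ with partial knowledge of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
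We study Serrin's problem in $\Om\subset\RR^N$ when the torsion equation is known only outside a set $\ol\om$ of small perimeter $P$. Dipierro, Poggesi and Valdinoci proved that $\pa\Om$ lies in an annulus of width $CP^{\tau_N/2}$, with $\tau_N\le1$, and asked for the optimal power. We show that it is $P^{N/(N-1)}$ in every dimension. We also prove that, with no geometric or sign assumption, $\Om$ is close in measure to finitely many equal balls, at the same optimal rate.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Serrin \cite{Se,We}, a bounded domain whose torsion function has constant normal derivative is a ball. Dipierro, Poggesi and Valdinoci \cite{DPV} showed that the domain is still almost a ball if the equation is unknown in a small region. This paper determines the exact rate in their theorem and removes most of its hypotheses.

\subsection{The problem and the main result}

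Let $N\ge2$, let $\Om\subset\RR^N$ be a bounded open set of diameter $d_\Om$, and let $\om\Subset\Om$ be open. The boundary $\Ga$ of $\Om$ is of class $C^2$, with outer normal $\nu$; no quantitative use is made of this regularity. We put $D:=\Om\setminus\ol\om$ and consider
\begin{equation}\label{pb}
\Delta u=1\ \text{ in }D,\qquad u=0\ \text{ and }\ u_\nu=c\ \text{ on }\Ga,
\end{equation}
where $c$ is a constant. As in \cite{DPV}, $u$ is the restriction of a function in $C^2(\RR^N)$. Throughout the paper,
\begin{equation}\label{standing}
\ol\om\text{ has finite perimeter }P,\qquad |u|+|\na u|+|\na^2u|\le K\ \text{ on }\pa\om .
\end{equation}
If $\om$ is of class $C^1$, then $P=|\pa\om|$. We use the center chosen in \cite{DPV}, which can be written as
$$z:=\frac1{|D|}\int_D(x-N\na u)\,dx,$$
and the same three measures of deviation from a ball:
$$\cD:=\int_\Ga\Big|\frac{|x-z|}N-c\Big|^2dS,\qquad
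\cA:=\frac{|\Om\triangle B_{Nc}(z)|}{|B_{Nc}(z)|},\qquad
\rho_e-\rho_i:=\max_\Ga|x-z|-\min_\Ga|x-z| .$$

Theorem 1.1 of \cite{DPV} assumes that $D$ is a $C^1$ domain with a uniform interior sphere condition along $\Ga\cup\pa\om$, and that $u\le0$ on $\pa\om$. Its conclusion is
\begin{equation}\label{old}
\cD\le CP,\qquad \cA\le CP^{1/2},\qquad\text{and, if }z\in\Om,\qquad\rho_e-\rho_i\le CP^{\tau_N/2},
\end{equation}
where $\tau_2=1$, $\tau_3<1$ is arbitrary, and $\tau_N=2/(N-1)$ for $N\ge4$. The optimality of the exponents and of the assumptions is left there as an open problem.

In our main result we keep only the following condition on the outer boundary:
\begin{equation}\label{IS}
\text{each point of $\Ga$ lies on the boundary of a ball of radius $r_i$ contained in $D$.}
\end{equation}

\begin{thm}\label{T1}
Assume \eqref{pb}, \eqref{standing} and \eqref{IS}, and let $\Om$ be connected. There are $p_0,C>0$, depending only on $N$, $r_i$, $d_\Om$ and $K$, with the following property. If $P\le p_0$, then $c>0$, $z\in\Om$, and
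\begin{equation}\label{main}
\max_{x\in\Ga}\big||x-z|-Nc\big|\le C\,P^{\frac N{N-1}} .
\end{equation}
Moreover,
\begin{equation}\label{three}
\cD\le C\,P^{\frac{2N}{N-1}},\qquad \cA\le C\,P^{\frac N{N-1}},\qquad \rho_e-\rho_i\le C\,P^{\frac N{N-1}} .
\end{equation}
\end{thm}

All three exponents are optimal, by Theorem \ref{T4} below. Nothing is lost by taking $P\le p_0$, since \eqref{old} implies \eqref{three} when $P\ge p_0$.

\subsection{Generalizations, optimality and related results}

The estimate in measure survives without any geometric assumption. In the next statement $\Om$ and $D$ may be disconnected, $\om$ may come arbitrarily close to $\Ga$, and $u$ may change sign.

\begin{thm}\label{T2}
Assume \eqref{pb} and \eqref{standing}, with $c>0$. Then there are points $z_1,\dots,z_m$, with $0\le m\le C$, such that
\begin{equation}\label{gen}
\Big\|\chi_\Om-\sum_{j=1}^m\chi_{B_{Nc}(z_j)}\Big\|_{L^1(\RR^N)}
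+\int_\Ga\Big(\min_j|x-z_j|-Nc\Big)^2dS\le C\,P^{\frac N{N-1}},
\end{equation}
where $C$ depends only on $N$, $c$, $d_\Om$ and $K$. If $m=0$, the integral is read as $|\Ga|$.
\end{thm}

Mild conditions force $m=1$. Following \cite{DPV}, we call $D$ a $b_0$-John domain if any $a,b\in D$ are joined in $D$ by a curve whose points $y$ satisfy $b_0\dist(y,\pa D)\ge\min\{|y-a|,|y-b|\}$.

\begin{thm}\label{T3}
Assume \eqref{pb} and \eqref{standing}, with $c>0$. Suppose that either $D$ is a $b_0$-John domain, or $\frac12\le|\Om|/|B_{Nc}|\le\frac32$. If $P\le p_0$, then
\begin{equation}\label{one}
\cD+\cA\le C\,P^{\frac N{N-1}},
\end{equation}
where $p_0,C>0$ depend only on $N$, $c$, $d_\Om$, $K$ and, in the first case, $b_0$. If also $\dist(\om,\Ga)\ge d>0$, then the conclusions of Theorem \ref{T1} hold, with constants depending in addition on $d$.
\end{thm}

For John domains, \cite[Theorem 1.2]{DPV} gives $\cD\le CP$ and $\cA\le CP^{1/2}$.

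\begin{thm}\label{T4}
For each $N\ge2$ there are two families of solutions of \eqref{pb}--\eqref{standing}, with $Nc=1$, with $K$ and $d_\Om$ bounded, and with $0<P\to0$, having the following properties.
\begin{itemize}
\item[(i)] The first satisfies all the assumptions of \cite[Theorem 1.1]{DPV} with a fixed $r_i$, and the reverse of each inequality in \eqref{three} holds. Moreover $|\Om\triangle B|\ge P^{N/(N-1)}/C$ for every ball $B$.
\item[(ii)] In the second, $\Om$ is connected and $|\Om|\to|B_1|$, but $\cD\ge P^{N/(N-1)}/C$ and $\rho_e-\rho_i\to1$.
\end{itemize}
\end{thm}

Thus the exponent in \eqref{gen} is optimal for each of the two terms, and the pointwise estimate fails in general if $\om$ is not kept away from $\Ga$. We do not decide whether $m\ge2$ can occur for connected $\Om$ as $P\to0$, nor what the best power for $\cD$ is within the John class.

For the classical problem, closeness to unions of balls goes back to Brandolini, Nitsch, Salani and Trombetti \cite{BNST}. Linear or nearly linear estimates in terms of the deviation of $u_\nu$ from a constant, under regularity assumptions, are due to Feldman \cite{Fe}, Magnanini and Poggesi \cite{MP1}, and Gilsbach and Onodera \cite{GO}. The inequalities of \cite{MP2} refine the step that produces $\tau_N$ in \eqref{old}, but do not affect the factor $1/2$. When $u$ solves a two-phase equation across $\pa\om$, Cavallina, Poggesi and Yachimura \cite{CPY} obtain $\rho_e-\rho_i\le C|\om|^{\tau_N/2}$.

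Like \cite{MP1,DPV}, we start from Weinberger's $P$-function and the Pohozaev identity \cite{We}. Our first observation is that the resulting terms on $\pa\om$ are integrals of differential forms over the graph of $(u,\na u)$. This graph is a cycle, and by the isoperimetric inequality of Federer and Fleming it bounds a current of mass $CP^{N/(N-1)}$. With the usual quadratic estimates this would give only half of the optimal exponent. The other half comes from an $L^1$ estimate for the $P$-function, which we prove by duality and then integrate along rays.

\subsection{Organization of the paper}

Section \ref{Sex} contains the examples, and Section \ref{Snot} fixes the notation. The integral identities are in Section \ref{Sid}, and the $P$-function is estimated in Section \ref{SQ}. Theorem \ref{T2} is proved in Section \ref{Sgen}, and Theorems \ref{T1} and \ref{T3} in Section \ref{Sone}.

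\section{Two examples and proof of Theorem \ref{T4}}\label{Sex}

In both examples we construct $v=-Nu$. We write $t:=(1-|x|^2)/2$, and $\Phi$ denotes the fundamental solution of $-\Delta$.

\subsection{Two small sources}
Fix $\alpha\in(0,1)$ and $y:=e_1/2$. For a small even function $\rho\in C^{2,\alpha}(\pa B_1)$, let $\Om_\rho$ be the domain bounded by $\{(1+\rho(\xi))\xi:|\xi|=1\}$. For small $s\in\RR$, let
$$v:=t+s\,\Phi(\cdot-y)+s\,\Phi(\cdot+y)+w,$$
where $w$ is harmonic in $\Om_\rho$ and makes $v$ vanish on $\pa\Om_\rho$. Set
$$F(\rho,s)(\xi):=|\na v|\big((1+\rho(\xi))\xi\big)-1 .$$
Pull the problem for $w$ back to $B_1$ by a diffeomorphism depending affinely on $\rho$. The coefficients and boundary data depend smoothly on $(\rho,s)$ in $C^{0,\alpha}$ and $C^{2,\alpha}$, respectively. By Schauder theory, $F$ is smooth near $(0,0)$, with values in the even functions of $C^{1,\alpha}(\pa B_1)$.

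We have $F(0,0)=0$. At $(0,0)$, the variation of $w$ in a direction $\rho$ is the harmonic extension of $\rho$. Hence
$$\pa_\rho F(0,0)=\mathrm{Id}-\mathcal N,\qquad \pa_sF(0,0)=\mathcal P,$$
where $\mathcal N$ is the Dirichlet-to-Neumann map of $B_1$ and $\mathcal P$ is the sum of the Poisson kernels with poles $\pm y$. The operator $\mathcal N-\mathrm{Id}$ is Fredholm of index zero and multiplies spherical harmonics of degree $k$ by $k-1$. It is therefore invertible on even functions. The implicit function theorem gives solutions $\rho_s=s\phi+O(s^2)$ of $F(\rho_s,s)=0$, with $(\mathcal N-\mathrm{Id})\phi=\mathcal P$. Since $\mathcal P(e_1)\ne\mathcal P(e_2)$, the even function $\phi$ is not affine.

Take $s=\ve^N$, $\Om=\Om_{\rho_s}$ and $\om=B_\ve(y)\cup B_\ve(-y)$. On $\pa\om$ the function $v$ is positive and bounded in $C^2$, because $|\na^2\Phi(x)|\le C|x|^{-N}$. The domain $D$ satisfies a uniform interior sphere condition, $z=0$ by symmetry, and $P^{N/(N-1)}$ is a constant multiple of $s$. Clearly $\cD\ge s^2/C$ and $\rho_e-\rho_i\ge s/C$.

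Suppose that $|\Om\triangle B|=o(s)$ for some balls $B$, along a sequence $s\to0$. Then the center and radius of $B$ are $O(s)$ and $1+O(s)$, so its radial function is affine up to $O(s^2)$. This would make $\phi$ affine, a contradiction. Part (i) follows.

\subsection{A shielded cavity}
Let $r\in(0,\ve)$ solve $(1+r)r^{N-1}=\ve^N$, and set $\Om:=B_1\setminus\ol B_r$ and $\om:=B_{2\ve}\setminus\ol B_\ve$. Let $v=t$ for $|x|\ge2\ve$, and
$$v(x)=\int_r^{|x|}(\ve^Ns^{1-N}-s)\,ds\qquad\text{for }r\le|x|\le\ve .$$
Then $\Delta v=-N$ in $D$, while $v=0$ and $v_\nu=-1$ on both components of $\Ga$. On $\pa B_\ve$ we have $0<v\le\ve$, $\na v=0$ and $|\na^2v|=N$. Again $z=0$. The sphere $\pa B_r\subset\Ga$ has area comparable to $\ve^N$, hence to $P^{N/(N-1)}$. This proves (ii). \qed

\section{Notation}\label{Snot}

From now on $c>0$. We translate so that $0\in\Om$, dilate all sets by the factor $1/(Nc)$, and put $v(x):=-u(Ncx)/(Nc^2)$. Keeping the same names for the rescaled objects, we have
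$$\Delta v=-N\ \text{ in }D,\qquad v=0\ \text{ and }\ \na v=-\nu\ \text{ on }\Ga .$$
The functions $v+|x|^2/2$ and $\na v$ are harmonic in $D$. By the maximum principle there is $L\ge1$ such that
$$|x|,\ |v|,\ |\na v|\le L\ \text{ in }\ol D,\qquad |\na^2v|\le L\ \text{ on }\pa\om .$$
The number $L$ depends only on $N$, $d_\Om$, $K$ and on positive upper and lower bounds for $c$. We set
$$\de:=P^{N/(N-1)},$$
so that $|\ol\om|\le C\de$ by the isoperimetric inequality. Until Section \ref{Sone}, all constants depend only on $N$ and $L$. The symbol $o(1)$ denotes a quantity that tends to zero with $\de$, with the same uniformity. We write $f^+:=\max\{f,0\}$.

In $\ol D$ we define
$$Z:=x+\na v,\qquad A:=\na Z=I+\na^2v,\qquad Q:=\tfrac12\big(|\na v|^2+2v-1\big).$$
Thus $z$ is the mean of $Z$ over $D$, and $Q$ is Weinberger's function. We have $\dv Z=0$ and $\Delta Q=|A|^2$ in $D$, and $Q=0$ on $\Ga$. The set $D\cap\{v=0\}$ is negligible because $\Delta v\ne0$. On $D^+:=D\cap\{v>0\}$ we also use
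\begin{equation}\label{W}
q:=\frac Qv,\qquad W:=v\na Q-Q\na v=v^2\na q,\qquad\text{so that}\quad \dv W=v|A|^2+NQ .
\end{equation}

\section{Integral identities}\label{Sid}

We use the Federer--Fleming inequality \cite[4.2.10]{Fed}: if $k\ge1$ and $T$ is a compactly supported integral $k$-current in $\RR^n$ with $\pa T=0$, then $T=\pa S$ for a compactly supported integral current $S$ of mass $\mathbf M(S)\le C_n\mathbf M(T)^{(k+1)/k}$.

Denote points of $\RR^N\times\RR\times\RR^N$ by $(x,s,p)$, and let $\cK:=[-L,L]^{2N+1}$. Consider the $C^1$ map $J(x):=(x,v(x),\na v(x))$, and let $T$ be the push-forward by $J$ of the boundary current of $\ol\om$. It is an integral cycle supported in $\cK$. Since $|\na J|\le C$ on $\pa\om$, its mass is at most $CP$. We fill $T$ and project onto the convex set $\cK$. This gives an integral $N$-current $S$, supported in $\cK$, with
$$\pa S=T,\qquad \mathbf M(S)\le C\de .$$

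Let $\alpha$ be a smooth $(N-1)$-form on $\RR^{2N+1}$. Define a vector field $X$ by $J^*\alpha=\iota_Xdx$, where $\iota$ is the interior product and $dx=dx_1\wedge\dots\wedge dx_N$. Since $dJ^*\alpha=J^*d\alpha$ in distributions, both $X$ and $\dv X$ are continuous in $\RR^N$. The Gauss--Green formula in $D$ then reads
\begin{equation}\label{GG}
\int_D\dv X\,dx=\int_\Ga X\cdot\nu\,dS-S(d\alpha).
\end{equation}

\begin{lem}\label{flux}
Let $a$ and $b$ be continuous in a neighborhood of $\cK$, with values in $\RR^N$ and $\RR$. Suppose that $b$ and the distributional derivatives $\dv_xa$, $\pa_sa$, $\na_pa$, $\na b$ are bounded there by $\Lambda$. Then the field $X:=a(J)+b(J)\na Q$ satisfies
$$\Big|\int_D\dv X\,dx-\int_\Ga X\cdot\nu\,dS\Big|\le C\Lambda\de .$$
\end{lem}

\begin{proof}
Consider the form
$$\gamma:=\sum_{i,j}p_j\,dp_i\wedge\iota_{e_j}\iota_{e_i}dx-(N-1)\,\iota_pdx .$$
We have $dx_k\wedge\iota_{e_j}\iota_{e_i}dx=\de_{kj}\iota_{e_i}dx-\de_{ki}\iota_{e_j}dx$. So the field associated with $J^*\gamma$ is
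$$\na^2v\,\na v-\Delta v\,\na v-(N-1)\na v,$$
which equals $\na^2v\,\na v+\na v=\na Q$ in $\ol D$. If $a$ and $b$ are smooth, apply \eqref{GG} to $\alpha=\iota_adx+b\gamma$ and note that $|d\alpha|\le C\Lambda$ in $\cK$.

In general, mollify $a$ and $b$. The corresponding fields converge uniformly in $\ol D$. Their divergences stay bounded, and so converge weakly$^*$ in $L^\infty(D)$ to $\dv X$.
\end{proof}

To \emph{test with $X$} will mean to apply Lemma \ref{flux}. Unless otherwise indicated, the fields below have $\Lambda\le C$ and $X\cdot\nu=0$ on $\Ga$, so that $\int_D\dv X=O(\de)$. For instance, the Pohozaev field
\begin{equation}\label{poh}
(x\cdot\na v)\na v-\tfrac12(|\na v|^2+1)\,x+Nv\,x+(N-1)v\na v
\end{equation}
has divergence $NQ$. Testing with it, with $ve_i$, and with $\na v$ (whose flux through $\Ga$ is $-|\Ga|$), we get
\begin{equation}\label{basic}
\int_DQ=O(\de),\qquad \int_D\na v=O(\de),\qquad |\Ga|=N|D|+O(\de).
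\end{equation}

The current $S$ also allows us to repair $v$ across $\om$. The exceptional set has the size familiar from the Poincar\'e inequality in $SBV$ of De Giorgi, Carriero and Leaci.

\begin{lem}\label{lip}
There is a function $\tau:\RR^N\to[0,\infty)$, supported in $\ol B_{L+1}$ and with Lipschitz constant at most $C$, such that $|\{\tau\ne v^+\chi_D\}|\le C\de$.
\end{lem}

\begin{proof}
By the area formula there is $g\in L^1(\RR^N)$ such that $S(s\,\varphi(x)\,dx)=\int g\varphi$ for all test functions $\varphi$. It vanishes outside the projection of the rectifiable set carrying $S$. As $S$ has integer multiplicity, $|\{g\ne0\}|\le\mathbf M(S)\le C\de$.

Put $\tilde v:=v\chi_D+g$. For $Y\in C_c^\infty(\RR^N;\RR^N)$, formula \eqref{GG} with $\alpha=s\,\iota_Ydx$ becomes
$$\int\tilde v\,\dv Y=-\int_D\na v\cdot Y-S(ds\wedge\iota_Ydx).$$
So the distributional gradient of $\tilde v$ is $\chi_D\na v+\mu$, where $\mu$ is a measure of mass at most $C\de$.

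We now use the standard Lipschitz truncation: on the Lebesgue points where the maximal function of its gradient is at most $\lambda$, a $BV$ function is $C_N\lambda$-Lipschitz (see \cite[Theorem 5.34]{AFP} and its proof). Thus $\tilde v$ is $C$-Lipschitz outside a null set and the set where the maximal function of $|\mu|$ exceeds $1$. The latter has measure at most $C\de$. If $\tau_0$ is a Lipschitz extension, take $\tau:=\min\{\tau_0^+,L(L+1-|x|)^+\}$.
\end{proof}

\section{Some estimates on the $P$-function}\label{SQ}

If $v$ were positive, testing with $W$ would bound $\int v|A|^2$. The next lemma uses a nonlinear multiple of $W$, which needs no sign condition.

\begin{lem}\label{quad}
We have
\begin{equation}\label{q1}
\int_{D^+\cap\{|q|\le2\}}\big(v^2|\na q|^2+v|A|^2\big)+\int_{D^+}v^2|A|^2+\int_{D\cap\{|Q|\ge v\}}|Q|+|D\setminus D^+|\le C\de .
\end{equation}
\end{lem}

\begin{proof}
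The fields $\min\{v,0\}\na v$ and $Q^+\na Q$ have divergences $(|\na v|^2+N|v|)\chi_{\{v<0\}}$ and $|\na Q^+|^2+Q^+|A|^2$. Testing with them gives
\begin{equation}\label{q2}
\int_{D\setminus D^+}|\na v|^2+\int_D|\na Q^+|^2\le C\de .
\end{equation}
Next consider
$$X:=\beta\,(v^+\na Q-Q\na v),\qquad\text{where }\ \beta:=1+\frac Q{v^++|Q|}.$$
The products $\beta v^+$ and $\beta Q$ are Lipschitz functions of $(v,Q)$ that vanish at $(0,0)$, so we may test with $X$. In $D^+$ we have $\beta=1+q/(1+|q|)\ge1/(1+|q|)$, and \eqref{W} gives
$$\dv X=\frac{v^2|\na q|^2}{(1+|q|)^2}+\beta v|A|^2+N\beta Q .$$
Where $v<0$ we have $X=-2Q^+\na v$, so that $\dv X=-2\na Q^+\cdot\na v+N\beta Q$. The integral of $\na Q^+\cdot\na v$ over this set is $O(\de)$ by \eqref{q2}. Subtracting $N\int_DQ=O(\de)$, we obtain
$$\int_{D^+}\Big(\frac{v^2|\na q|^2}{(1+|q|)^2}+\frac{v|A|^2}{1+|q|}\Big)+N\int_D\frac{Q^2}{v^++|Q|}\le C\de .$$
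This bounds the three integrals in \eqref{q1}, because $v/(1+|q|)=v^2/(v+|Q|)\ge v^2/C$. Finally, in $D\setminus D^+$ we have $|Q|\ge v$ and $1\le|\na v|^2+2|Q|$. With \eqref{q2}, this bounds $|D\setminus D^+|$.
\end{proof}

We fix $\tau$ as in Lemma \ref{lip} and set
$$E:=\{\tau\ne v^+\chi_D\}\cup(D\setminus D^+),\qquad\text{so that}\quad |E|\le C\de .$$
The following estimate is linear in $Q$, and is the reason why no square root is lost.

\begin{prop}\label{lin}
We have $\displaystyle\int_D|Q|\le C\de$.
\end{prop}

\begin{proof}
Let $f:=\chi_D\sign Q$. We first construct $\theta$ in $\{\tau>0\}$ such that
\begin{equation}\label{dual}
-\dv(\tau^2\na\theta)+N\tau\theta=\tau f,\qquad |\theta|\le\frac1N,\qquad \tau|\na\theta|\le C .
\end{equation}
Solve the equation with zero boundary values on smooth open sets that exhaust $\{\tau>0\}$. The constants $\pm1/N$ are barriers. The equation can be written as
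$$\Delta\theta+\frac{2\na\tau}\tau\cdot\na\theta=\frac{N\theta-f}\tau .$$
After rescaling a ball $B_{\tau(x)/C}(x)$ to unit size, its coefficients and right-hand side are bounded by $C$. Interior $C^{1,\alpha}$ estimates let us pass to the limit and give the gradient bound. In particular $Y:=\tau^2\na\theta$ is continuous, and $|Y|+|\dv Y|\le C\tau$.

Fix $\sigma\in C_c^\infty((-2,2))$ with $\sigma(q)=q$ for $|q|\le1$, and $\zeta\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$. Define
$$X:=\zeta(v/\tau)\,X_0,\qquad X_0:=\theta\,\sigma'(q)\,W-\sigma(q)\,Y$$
where $v$ and $\tau$ are positive, and $X:=0$ elsewhere. With $\hat Q:=\frac12(|p|^2+2s-1)$, this field corresponds to
$$a=-\zeta(s/\tau)\big[\theta\,\sigma'(\hat Q/s)\,\hat Q\,p+\sigma(\hat Q/s)\,Y\big],\qquad b=\zeta(s/\tau)\,\theta\,\sigma'(\hat Q/s)\,s .$$
On the supports of $a$ and $b$ we have $\tau/2\le s\le2\tau$ and $|\hat Q|\le2s$. There the factors $\zeta,\theta,\sigma,\sigma'$ are bounded and have gradients at most $C/s$, while $\hat Qp$, $Y$ and $s$ are at most $Cs$. So the bounds of Lemma \ref{flux} hold with $\Lambda\le C$ for $s\ne0$. They extend across $\{s=0\}$ because $|a|+|b|\le C|s|$. Hence $\int_D\dv X=O(\de)$.

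By \eqref{W} and \eqref{dual},
$$\dv X_0=\sigma'(v^2-\tau^2)\na q\cdot\na\theta+\theta\sigma''v^2|\na q|^2+\theta\sigma'\big(v|A|^2+NQ\big)+\sigma\tau(f-N\theta).$$
Let $e:=(v^2|\na q|^2+v|A|^2)\chi_{D^+\cap\{|q|\le2\}}$, so that $\int e\le C\de$. We distinguish three regions of $D$.
\begin{itemize}
\item In $\{|Q|<v\}\setminus E$ we have $\tau=v$ and $\sigma\tau=Q$. Thus $\dv X=|Q|+\theta v|A|^2\ge|Q|-e$.
\item In $\{|Q|\ge v\}\setminus E$ we have $\tau=v\le|Q|$. Thus $|\dv X|\le C(e+|Q|)$.
\item In $E$ we use $|\na\theta|+|\na(\zeta(v/\tau))|\le C/v$, which holds on the support of the cutoff. It gives $|\dv X|\le C(1+e)$.
\end{itemize}
The last two regions contribute $O(\de)$ by Lemma \ref{quad}. So the integral of $|Q|$ over the first one is $O(\de)$. Its integral over the other two is $O(\de)$ by the same lemma.
\end{proof}

\section{Stability in general sets and proof of Theorem \ref{T2}}\label{Sgen}

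If $\de$ is bounded from below, then \eqref{gen} holds with $m=0$, by \eqref{basic}. So we assume that $\de$ is small. We first locate the centers of the balls.

\begin{prop}\label{core}
There are points $z_1,\dots,z_m$, with $0\le m\le C$ and mutual distances greater than $1$, such that
$$\{\tau>3/8\}\subset\bigcup_jB_{2/3}(z_j)\subset\{\tau>0\}\subset D^+\cup E .$$
Moreover, with $t_j:=(1-|x-z_j|^2)/2$,
\begin{equation}\label{c0}
\int_{D\cap B_{2/3}(z_j)}\big(|v-t_j|+|Z-z_j|^2\big)\le C\de .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: harmonic approximation.} Let $U_s:=\{\tau>s\}$ and $h:=\tau+|x|^2/2$. For $0<s<s'$, the set $U_{s'}$ is at distance at least $(s'-s)/C$ from the complement of $U_s$. Also, $\na h=Z$ a.e.\ in $U_0\setminus E$.

Let $\xi:\RR\to[0,1]$ be smooth, equal to $0$ below $1/16$ and to $1$ above $1/8$. Given a Lipschitz function $\varphi$ with compact support in $U_{1/8}$, test with $\varphi\,\xi(v)Z$ and with $\varphi\,\xi(v)Z_ie_k$. Here $\Lambda\le C\|\na\varphi\|_\infty$. Using $\dv Z=0$, $|E|\le C\de$ and \eqref{q1}, we find
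\begin{equation}\label{c1}
\Big|\int\na h\cdot\na\varphi\Big|\le C\de\,\|\na\varphi\|_\infty,\qquad
\Big|\int\pa_ih\,\pa_k\varphi\Big|\le C\sqrt\de\,\|\na\varphi\|_\infty .
\end{equation}
By the first inequality and the Hahn--Banach theorem, $\Delta h=\dv\mu$ in $U_{1/8}$ for a vector measure $\mu$ of mass at most $C\de$. Put $w:=-\sum_i\pa_i\Phi*\mu_i$. Then $H:=h-w$ is harmonic in $U_{1/8}$, and $\|w\|_{L^1(U_{1/8})}\le C\de$.

Interior estimates for $H$ give $|w|+|\na w|\le C$ in $U_{1/7}$, and therefore $w=o(1)$ in $U_{1/6}$. The second inequality in \eqref{c1}, applied to a radial mollifier of fixed radius, and the mean value property give
\begin{equation}\label{c2}
|\na^2H|\le C\sqrt\de\quad\text{in }U_{1/7}.
\end{equation}
In the first inequality we may replace $h$ by $w$. Taking for $\varphi$ the product of $w$ and a cutoff supported in $U_{1/7}$, we get
\begin{equation}\label{c3}
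\int_{U_{1/6}}|\na w|^2\le C\de .
\end{equation}

Let $Q_H:=\frac12|\na H|^2-x\cdot\na H+H-\frac12$. Almost everywhere in $U_{1/6}\setminus E$,
$$Q=Q_H+\tfrac12|\na w|^2+(\na H-x)\cdot\na w+w .$$
Integrate this against a radial mollifier of fixed radius centered in $U_{1/5}$, and integrate the third term on the right by parts. By Proposition \ref{lin} and \eqref{c3}, the corresponding average of $Q_H$ is $O(\de)$. Since $\Delta Q_H=|\na^2H|^2=O(\de)$, we conclude that
\begin{equation}\label{c4}
|Q_H|\le C\de\quad\text{in }U_{1/5}.
\end{equation}

\emph{Step 2: the centers.} In $U_{1/5}$ we have
\begin{equation}\label{c5}
\tau=\tfrac12\big(1-|x-\na H|^2\big)+Q_H+w=\tfrac12\big(1-|x-\na H|^2\big)+o(1).
\end{equation}
Let $x_0\in U_{3/8}$ and $y:=\na H(x_0)$. Then $|x_0-y|\le\frac12+o(1)$. Follow the segment from $x_0$ to any point of $B_{3/4}(y)$. As long as it stays in $U_{1/5}$, \eqref{c2} gives $\na H=y+O(\sqrt\de)$, and \eqref{c5} gives $\tau\ge\frac7{32}-o(1)$. Since $\frac7{32}>\frac15$, it never leaves $U_{1/5}$. Thus
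$$B_{3/4}(y)\subset U_{1/5},\qquad |\na H-y|\le C\sqrt\de\ \text{ in }B_{3/4}(y).$$
In particular, if two such balls meet, their centers are $O(\sqrt\de)$ apart. Choose a maximal disjoint family $B_{3/4}(y_1),\dots,B_{3/4}(y_m)$ among them. By comparing volumes, $m\le C$. The points $z_j:=\na H(y_j)=y_j+O(\sqrt\de)$ satisfy the separation and the inclusions in the statement.

\emph{Step 3: proof of \eqref{c0}.} In $B_{3/4}(y_j)$ consider the harmonic function $k:=H-|x|^2/2-t_j$. We have $\na k=\na H-z_j=O(\sqrt\de)$, $\na k(y_j)=0$, and
$$Q_H=\tfrac12|\na k|^2-(x-z_j)\cdot\na k+k .$$
By \eqref{c4}, the harmonic function $g:=(x-y_j)\cdot\na k-k$ is $O(\de)$. Hence $k(y_j)=O(\de)$, and $\na^2g=O(\de)$ in $B_{7/10}(y_j)$. With $r=|x-y_j|$ we have $\na^2g=\pa_r(r\na^2k)$. So $\na^2k$, and then $k$, are $O(\de)$ in $B_{7/10}(y_j)\supset B_{2/3}(z_j)$.

Almost everywhere in this ball outside $E$, we have $v-t_j=k+w$ and $Z-z_j=\na k+\na w$. Now \eqref{c0} follows from the bounds on $k$, $w$ and $|E|$.
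\end{proof}

A Hardy-type inequality carries the bound on $Z$ up to $\Ga$.

\begin{lem}\label{hardy}
Let $\psi:=\min\{1,|Z-z_1|^2,\dots,|Z-z_m|^2\}$. Then $\int_D\psi\le C\de$.
\end{lem}

\begin{proof}
Test with $X:=\psi\,(e^{\lambda v^+}-1)\na v$, where $\lambda:=4(N+1)$. We have $|\na\psi|\le2\sqrt\psi\,|A|$ and $|\na v|^2=1-2v+2Q$. So, in $D^+$,
$$\dv X\ge\psi\big[\lambda e^{\lambda v}(1-2v)-N(e^{\lambda v}-1)\big]-C|Q|-Cv|A|\sqrt\psi .$$
The bracket is bounded, and it is at least $1$ where $v\le3/8$. By Young's inequality, Lemma \ref{quad} and Proposition \ref{lin},
$$\int_D\psi\le C\int_{D\cap\{v>3/8\}}\psi+C\de .$$
The last integral is $O(\de)$ by Proposition \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $m=0$, then $|D|\le C\de$ by Lemma \ref{hardy}, and \eqref{basic} concludes the proof. Let $m\ge1$.

Fix $\eta\in C_c^\infty(B_{1/2};[0,1])$ equal to $1$ in $B_{1/4}$, and put $\eta_j:=\eta(Z-z_j)$ in $D$. Since the centers are separated, Lemmas \ref{quad} and \ref{hardy} give
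\begin{equation}\label{r1}
\int_D\Big(\Big|1-\sum_i\eta_i\Big|+\eta_j|Z-z_j|^2+v^+|\na\eta_j|\Big)\le C\int_D\big(\psi+(v^+)^2|A|^2\big)\le C\de .
\end{equation}
We claim that
\begin{equation}\label{r2}
\|\eta_j\chi_D-\chi_{B_1(z_j)}\|_{L^1}\le C\de\qquad\text{for every }j.
\end{equation}

To prove this, take $z_j$ as the origin and write $r=|x|$ and $t=t_j$. Then $\na(v-t)=Z$, and the definition of $Q$ gives
\begin{equation}\label{r3}
x\cdot\na(v-t)-(v-t)=\tfrac12|Z|^2-Q .
\end{equation}
Let $\kappa(r)\in[0,1]$ be smooth, equal to $0$ for $r\le1/3$ and to $1$ for $r\ge1/2$, and let $V:=\kappa\,r^{-N-1}x$. For any function $g$,
$$\dv(gV)=\kappa\,r^{-N-1}(x\cdot\na g-g)+\kappa'r^{-N}g .$$
In particular
\begin{gather}
\dv(tV)=-\frac{1+r^2}{2r^{N+1}}\quad\text{for }r\ge\frac12,\qquad\qquad\int_{B_1}\dv(tV)=0,\label{r4}\\
|\dv((v-t)V)|\le C\big(|Z|^2+|Q|+|v-t|\chi_{B_{2/3}}\big).\label{r5}
\end{gather}
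By \eqref{r1}, \eqref{c0} and Proposition \ref{lin}, it follows that $\int_D\eta_j|\dv((v-t)V)|\le C\de$.

Now test with $\eta_j(v-t^+)^+V$ and with $\eta_jv^+V$. The terms containing $\na\eta_j$ are controlled by \eqref{r1}. Writing $v=(v-t)+t$, we obtain, respectively,
$$\int_{D^+\setminus B_1}\eta_j\dv(tV)=O(\de),\qquad\qquad\int_{D^+}\eta_j\dv(tV)=O(\de).$$
By \eqref{r4}, the first relation gives $\int_{D^+\setminus B_1}\eta_j\le C\de$. The two together give
$$\int_{B_1}(1-\eta_j\chi_{D^+})\dv(tV)=O(\de).$$
The integral of $1-\eta_j\chi_{D^+}\ge0$ over $B_{2/3}$ is $O(\de)$ by Proposition \ref{core}, and $\dv(tV)\le-1/2$ in the rest of $B_1$. So its integral over $B_1$ is $O(\de)$. Since $|D\setminus D^+|\le C\de$, this proves \eqref{r2}.

Summing \eqref{r2} over $j$ and using \eqref{r1} and $|\ol\om|\le C\de$, we bound the first term in \eqref{gen}.

For the second term, let $\bar t:=\max_jt_j=\frac12(1-\min_j|x-z_j|^2)$. By \eqref{r1} and \eqref{r2}, $\int_{D\cap B_1(z_j)}|Z-z_j|^2\le C\de$. Outside a set of measure $O(\de)$, each point of $D$ lies in the unit ball about its nearest center. Together with \eqref{r3} and Proposition \ref{lin}, this yields
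\begin{equation}\label{r6}
\int_D\big(|\na(v-\bar t)|^2+(v-\bar t)^2\big)\le C\de .
\end{equation}
Finally, test with $(v-\bar t)^2\na v$, whose normal component on $\Ga$ is $-\bar t^{\,2}$. By \eqref{r6}, $\int_\Ga\bar t^{\,2}\,dS\le C\de$. As $\big|\min_j|x-z_j|-1\big|\le2|\bar t|$, the proof is complete.
\end{proof}

\section{The case of a single ball and proofs of Theorems \ref{T1} and \ref{T3}}\label{Sone}

Constants may now also depend on the quantities listed in the theorem under consideration, and for the moment on upper and lower bounds for $c>0$.

\begin{lem}\label{m1}
Under the assumptions of Theorem \ref{T1} or of Theorem \ref{T3}, if $\de$ is small, then $m=1$ and $|z-z_1|\le C\de$.
\end{lem}

\begin{proof}
By \eqref{gen}, $|\Om|=m|B_1|+O(\de)$, and $|z_i-z_j|\ge2-o(1)$ for $i\ne j$. The volume assumption therefore gives $m=1$ at once. In the other two cases $\Om$ contains a ball of radius $r_i$ or $d_\Om/(4b_0)$, so $m\ge1$.

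Fix $r>0$. We claim that, for small $\de$, no ball $B_r(y)$ with $y\in\pa B_1(z_1)$ is contained in $\Om$. Otherwise, letting $\de\to0$ in \eqref{gen}, we would find finitely many disjoint unit balls that cover almost all of a ball $B_r(y)$ centered on the boundary of the first one. The closures of the others would then cover an open piece of that boundary. This is impossible, since each meets it in at most one point.

Suppose that $m\ge2$, and choose $a,b\in D$ within distance $1/8$ of $z_1,z_2$. A John curve from $a$ to $b$ crosses $\pa B_1(z_1)$ at a point $y$ with $B_{1/(2b_0)}(y)\subset D$, against the claim.

Under \eqref{IS}, let $r:=\min\{r_i/2,1/8\}$. A point of $\Om$ at distance at most $r$ from $\Ga$ has a unique nearest point $\bar x\in\Ga$. Send it to $\bar x-r\nu(\bar x)$, and leave the other points of $\Om$ fixed. This map is continuous, moves points by at most $r$, and takes values in $\{\dist(\cdot,\Ga)\ge r\}$. The image of a path from $a$ to $b$ in $\Om$ crosses $\pa B_1(z_1)$, which again contradicts the claim.

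So $m=1$. By \eqref{basic} and \eqref{gen}, $|D|=|B_1|+O(\de)$ and $\int_DZ=|B_1|z_1+O(\de)$. Hence $|z-z_1|\le C\de$.
\end{proof}

\begin{prop}\label{pt}
If $m=1$, $\dist(\om,\Ga)\ge d>0$ and $\de$ is small, then
$$B_{1-C\de}(z_1)\subset\Om\subset B_{1+C\de}(z_1).$$
\end{prop}

\begin{proof}
Take $z_1=0$ and $t=t_1$.

\emph{Step 1: rough closeness.} Let $x\in\Ga$ and $\mu(s):=|\Om\cap B_s(x)|>0$. Integrating $\Delta v=-N$ over $\Om\cap B_s(x)$ gives $|\Ga\cap B_s(x)|\le N\mu(s)+L\mu'(s)$ for a.e.\ $s<d$. By the isoperimetric inequality, $\mu^{(N-1)/N}\le C(\mu+\mu')$. For $s\le1/C$ the term $C\mu$ can be absorbed, and we get $\mu(s)\ge s^N/C$.

Since $|v|\le Ls$ in $\Om\cap B_s(x)$, averaging over this set and using \eqref{r6} gives
$$|t(x)|\le Cs+C(\de/s^N)^{1/2}.$$
Thus $\max_\Ga|t|=o(1)$. As $|B_1\setminus\Om|\le C\de$, it follows that $B_{1-o(1)}\subset\Om\subset B_{1+o(1)}$, and then $\ol\om\subset B_{1-d+o(1)}$.

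\emph{Step 2: a linear bound on an inner sphere.} Fix $0<\lambda\le\min\{d/4,1/16\}$ so small that $r_0:=1-2\lambda$ satisfies $\int_{r_0}^1s^{1-N}ds\le1/4$. Test with $(1-\lambda-|x|)^+|v-t|\,V$, which vanishes on $\Ga$ by Step 1. By \eqref{r5}, \eqref{r6}, \eqref{c0} and Proposition \ref{lin}, we have $\int_D|\dv((v-t)V)|\le C\de$. Hence
$$\int_{D\cap B_{1-\lambda}}\kappa\,|x|^{-N}|v-t|\le C\de .$$
The annulus $\{1-3\lambda<|x|<1-\lambda\}$ lies in $D$, and $v-t$ is harmonic there. The mean value property gives
\begin{equation}\label{p1}
|v-t|\le C\de\quad\text{on }\pa B_{r_0}.
\end{equation}

\emph{Step 3: comparison.} For $\rho$ close to $1$, let
$$b_\rho(x):=\int_{|x|}^\rho\big(s+(1-\rho)\rho^{N-1}s^{1-N}\big)\,ds .$$
Then $\Delta b_\rho=-N$ away from the origin, and $b_1=t$. On $\pa B_\rho$ we have $b_\rho=0$ and $\pa_rb_\rho=-1$, and $b_\rho$ is strictly decreasing in $|x|\in[r_0,2]$. On $\pa B_{r_0}$ we have $\pa_\rho b_\rho|_{\rho=1}=1-\int_{r_0}^1s^{1-N}ds\ge3/4$, so that
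\begin{equation}\label{p2}
\pa_\rho b_\rho\ge1/2\quad\text{on }\pa B_{r_0},\text{ for $\rho$ close to }1 .
\end{equation}

Let $\rho:=\max_\Ga|x|$, attained at $x_e$. The function $v-b_\rho$ is harmonic in $U:=\Om\setminus\ol B_{r_0}\subset D$, and it vanishes at $x_e$ together with its gradient. Suppose that it is negative on $\pa B_{r_0}$. Then it is nonpositive on $\pa U$, and negative on $\pa U\setminus\pa B_\rho$. No component of $U$ has its whole boundary in $\pa B_\rho$, so $v-b_\rho<0$ in $U$. This contradicts Hopf's lemma at $x_e$.

Therefore $b_\rho\le v$ at some point of $\pa B_{r_0}$. By \eqref{p1} and \eqref{p2}, $\rho\le1+C\de$.

For $\rho:=\min_\Ga|x|$ we have $v-b_\rho\ge0$ on $\Ga$. The same argument with reversed signs gives $\rho\ge1-C\de$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{m1}, \eqref{gen} holds with $m=1$ and $|z-z_1|\le C\de$. Since $|\Ga|\le C$ by \eqref{basic}, we may replace $z_1$ by $z$, and \eqref{one} follows. If $\dist(\om,\Ga)\ge d$, Proposition \ref{pt} gives $z\in\Om$ and \eqref{main}. Together with $|\Ga|\le C$, these imply \eqref{three}.
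\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{IS}, a point of $\Om$ at distance less than $r_i$ from $\Ga$ lies in the ball that touches $\Ga$ at its nearest point. Hence $\dist(\om,\Ga)\ge r_i$. The preceding proof therefore applies as soon as $1/C\le c\le C$, with $C$ depending only on $N$, $r_i$, $d_\Om$ and $K$.

To check this we return to the original variables, with $0\in\Om$, and put $v:=-Nu$ and $R:=Nc$. The divergence theorem and \eqref{standing} give $R|\Ga|=N|D|+O(P)$. We have $|D|\ge|B_{r_i}|$ and, by the isoperimetric inequality, $|\Ga|\ge|\pa B_{r_i}|$. So $0<R\le C$ for small $P$.

Next, the following variant of \eqref{poh} has no flux through $\Ga$ and is bounded by $C$ on $\pa\om$:
$$(x\cdot\na v)\na v-\tfrac12(|\na v|^2+R^2)\,x+Nv\,x+Nv\na v .$$
Integrating its divergence, we get
$$NR^2|D|=(N+2)\int_D|\na v|^2+O(P).$$
Since $\Delta v=-N$ in a ball of radius $r_i$ contained in $D$, the last integral is at least $1/C$. Hence $R\ge1/C$ for small $P$, and the proof is complete.
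\end{proof}

\end{document}
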